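\documentclass[12pt]{amsart}
\usepackage[margin=2.0cm]{geometry}
\usepackage{amssymb,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{\mathcal{K}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{The isominwidth problem for interaction energies in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The regular triangle has the least area among planar convex bodies of given minimal width by P\'al's theorem, and the Reuleaux triangle has the least area among bodies of given constant width by the Blaschke--Lebesgue theorem. We prove that for every $t>0$, the same two bodies uniquely minimize the measure of the set of pairs of points at distance at most $t$. Therefore, they minimize the interaction energy of every non-negative non-increasing kernel, and in particular, every finite Riesz energy. Recent work of Bogosel gave such a comparison for kernels close to a constant.

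The two results are the extreme cases of a single theorem about intersections of congruent discs. We also prove a stability version of optimal order, in which the constants do not depend on the kernel.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

By a convex body we mean a compact convex subset of $\R^2$ with interior points. Its minimal width $w(K)$ is the width of the narrowest strip containing it. We write $|X|$ for the Lebesgue measure of a set $X$, and $B(p,t)$ for the closed disc of center $p$ and radius $t$.

Two classical theorems bound the area from below in terms of the width. P\'al \cite{Pal21} proved that the regular triangle is the smallest convex body of given minimal width, while Blaschke \cite{Bla15} and Lebesgue \cite{Leb14} proved that the Reuleaux triangle is the smallest body of given constant width. They can be stated together as follows. For $\kappa\in[0,1]$, a \emph{$\kappa$-disc} is a closed disc of radius $1/\kappa$ if $\kappa>0$, and a closed half-plane if $\kappa=0$. An intersection of $\kappa$-discs is called \emph{$\kappa$-convex}. We set
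$$
\K_\kappa=\{K\subset\R^2\colon K\text{ is a $\kappa$-convex body and }w(K)\geq 1\}.
$$
Thus $\K_0$ consists of all convex bodies of minimal width at least one, and $\K_1$ contains all bodies of constant width one. Let $T_\kappa$ be the regular triangle of minimal width one whose sides are arcs of curvature $\kappa$ (see Section~\ref{sec:triangle}). In particular, $T_0$ is the ordinary regular triangle, and $T_1$ is the Reuleaux triangle.

\begin{theorem}[P\'al \cite{Pal21}, Blaschke \cite{Bla15}, Lebesgue \cite{Leb14}, Fodor--Robock--Sagmeister \cite{FRS26}]
\label{thm:area}
If $\kappa\in[0,1]$ and $K\in\K_\kappa$, then $|K|\geq |T_\kappa|\geq|T_0|=1/\sqrt3$.
\end{theorem}

Stability versions are due to Lucardesi, Zucco \cite{LuZ24} and Fodor, Sagmeister \cite{FoS26}. In the hyperbolic plane, B\"or\"oczky, Freyer, Sagmeister \cite{BFS25} solved the corresponding problem for horocyclically convex bodies.

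The two triangles are extremal for several analytic quantities as well. Henrot, Lucardesi \cite{HeL20} showed that the Reuleaux triangle maximizes the Cheeger constant at given constant width (see also Bogosel \cite{Bog23}). Recently, Bogosel \cite{Bog26} proved that it maximizes the first Dirichlet eigenvalue and minimizes the torsional rigidity, and that the regular triangle maximizes the first Dirichlet eigenvalue at given minimal width.

Our subject is the analogous problem for non-local quantities. For a non-increasing kernel $k\colon(0,\infty)\to[0,\infty)$, the \emph{interaction energy} of $K$ is
$$
E_k(K)=\int_K\int_K k(\|p-q\|)\,dp\,dq .
$$
The main examples are the Riesz energies, where $k(d)=d^{-s}$ with $0<s<2$. At given area, $E_k$ is largest for the disc (cf. Riesz \cite{Rie30}), and it tends to zero along thinner and thinner bodies. Hence a lower bound for the area does not by itself give a lower bound for the energy. Bogosel \cite{Bog26} obtained comparison theorems under width constraints for kernels close to a positive constant, which cover the Riesz energies for some interval of exponents.

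We solve the problem for all non-increasing kernels. Every such kernel is a mixture of indicator functions of intervals, so the basic quantity is
$$
F_t(K)=\left|\{(p,q)\in K\times K\colon \|p-q\|\leq t\}\right|.
$$

\begin{theorem}
\label{thm:pairs}
If $\kappa\in[0,1]$, $t>0$ and $K\in\K_\kappa$, then
$$
F_t(K)\geq F_t(T_\kappa),
$$
and equality holds only for the congruent copies of $T_\kappa$.
\end{theorem}

Let us call a non-increasing kernel $k\colon(0,\infty)\to[0,\infty)$ \emph{admissible} if it is not identically zero and $\int_0^1k(s)s\,ds<\infty$. This means that the energy of every convex body is positive and finite.

\begin{corollary}
\label{cor:energy}
If $k$ is admissible, $\kappa\in[0,1]$ and $K\in\K_\kappa$, then $E_k(K)\geq E_k(T_\kappa)$, and equality holds only for the congruent copies of $T_\kappa$.

In particular, for every $s\in(0,2)$, the Riesz energy $\int_K\int_K\|p-q\|^{-s}\,dp\,dq$ is uniquely minimized by the regular triangle among convex bodies of given minimal width, and by the Reuleaux triangle among bodies of given constant width.
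\end{corollary}

The constant kernel corresponds to Theorem~\ref{thm:area}. For Gaussian kernels, we obtain that if $K$ is heated to unit temperature in an otherwise cold plane, then at every later moment, it holds at least as much heat as $T_\kappa$ would. The monotonicity of $k$ cannot simply be dropped: the indicator function of $(1,\infty)$ assigns zero energy to the disc of width one, but not to $T_0$.

The inequality is stable with respect to the Hausdorff distance $d_H$, uniformly in the kernel.

\begin{theorem}
\label{thm:stab}
There is an absolute constant $c_0>0$ with the following property. If $k$ is admissible, $\kappa\in[0,1]$, and $K\in\K_\kappa$ satisfies $E_k(K)\leq(1+\varepsilon)E_k(T_\kappa)$ for some $\varepsilon\in[0,10^{-6}]$, then
$$
d_H(K,\Phi T_\kappa)\leq c_0\,\varepsilon
$$
for a suitable isometry $\Phi$ of $\R^2$.
\end{theorem}

The order $\varepsilon$ is optimal, as we point out at the end of Section~\ref{sec:stab}.

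We follow the strategy that B\"or\"oczky, Freyer, Sagmeister \cite{BFS25} used for the area. The width condition forces three disjoint spikes on the inscribed disc. The resulting body is replaced by an inscribed hexagon, and as the inradius grows, the hexagon gains more at its three inner vertices than it loses at its three outer ones. Spikes on the incircle go back to P\'al \cite{Pal21} and Eggleston \cite{Egg52}, and Bogosel \cite{Bog26} also reduces his problems to a disc with three caps and then to a one-parameter family of polygons.

Two difficulties are absent in the case of the area. First, the value of a piece of area depends on its location. We show that the part lost at an outer vertex can be slid along an axis of the hexagon into the part gained at the opposite vertex, and that this does not decrease the energy. Second, the energy depends on the angles between the spikes, and this dependence need not be convex. We do not try to prove that even spacing is optimal. Instead, we show that uneven spacing costs only a second order term, which is paid for by the area left over after the sliding.

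Section~\ref{sec:prelim} describes spikes and proves two monotonicity properties of $F_t$. Section~\ref{sec:triangle} introduces $T_\kappa$ and finds the three spikes. Theorem~\ref{thm:pairs} and Corollary~\ref{cor:energy} are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:stab} in Section~\ref{sec:stab}.

\section{Spikes and pairs of points}
\label{sec:prelim}

From now on, $\kappa\in[0,1]$ and $t>0$ are fixed. We write $o$ for the origin, $e(\varphi)=(\cos\varphi,\sin\varphi)$, and
$$
F=F_t,\qquad c=1-\frac\kappa2\in\left[\frac12,1\right],\qquad D=\frac2{\sqrt3},\qquad \tau=\min\left\{1,\frac{t^2}{D^2}\right\}.
$$

\subsection{Spikes on a disc}

A \emph{$\kappa$-arc} is a segment if $\kappa=0$, and an arc of radius $1/\kappa$ shorter than a semicircle if $\kappa>0$. We use the following standard facts (see Bezdek, L\'angi, Nasz\'odi, Papez \cite{BLNP07}). A $\kappa$-convex set contains each $\kappa$-arc whose endpoints it contains. If a line supports a $\kappa$-convex body at $p$, then the body lies in a $\kappa$-disc that touches this line at $p$. Discs of radius at most $1/\kappa$ are $\kappa$-convex.

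For $r\in(0,\frac12]$, we always use the notation
$$
R=1-r,\qquad h=R-r=1-2r.
$$
Let $\Gamma(r,\varphi)$ be the $\kappa$-disc that contains $B(o,r)$ and touches it at $re(\varphi)$. For $\rho\geq0$, the law of cosines gives
\begin{equation}
\label{Gamma-polar}
\rho\, e(\varphi+\psi)\in\Gamma(r,\varphi)\quad\Longleftrightarrow\quad \kappa\rho^2+2(1-\kappa r)\rho\cos\psi\leq 2r-\kappa r^2 .
\end{equation}
If $\rho\in[r,R]$ and $|\psi|\leq\pi$, then this condition reads $|\psi|\geq\omega(\rho)$, where $\omega(\rho)\in[0,\pi)$ is the strictly increasing function determined by
$$
\tan^2\frac{\omega(\rho)}2=\frac{(\rho-r)(2+\kappa(\rho-r))}{(\rho+r)(2-\kappa(\rho+r))}.
$$
In particular, $\omega(r)=0$, and $\beta=\beta(r)=\omega(R)$ satisfies
\begin{equation}
\label{beta-def}
\tan^2\frac\beta2=\frac{h(2+\kappa h)}{2c}.
\end{equation}
Hence $\beta$ is a strictly decreasing function of $r$, and $\beta(\frac12)=0$. The \emph{spike} with apex $Re(\theta)$ is
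\begin{equation}
\label{spike-def}
\Sigma(r,\theta)=\{\rho\, e(\varphi)\colon r<\rho\leq R,\ |\varphi-\theta|\leq\beta-\omega(\rho)\}.
\end{equation}
It is bounded by an arc of $\partial B(o,r)$ and by the two $\kappa$-arcs that start at the apex and touch $B(o,r)$ at $re(\theta\pm\beta)$. Therefore,
\begin{equation}
\label{spike-inside}
\text{a $\kappa$-convex set containing $B(o,r)$ and $Re(\theta)$ contains $\Sigma(r,\theta)$.}
\end{equation}

\subsection{Two ways to increase the number of close pairs}

For a convex body $L$, we consider the continuous function $u_L(p)=|L\cap B(p,t)|$. Since $F$ is a quadratic form in the indicator function, any two convex bodies $L$ and $M$ satisfy
\begin{equation}
\label{first-variation}
\left|F(M)-F(L)-2\int(\mathbf 1_M-\mathbf 1_L)\,u_L\right|\leq |M\triangle L|^2 .
\end{equation}
If $L$ has diameter at most $D$ and $p\in L$, then the image of $L$ by the homothety of center $p$ and ratio $\sqrt\tau$ lies in $L\cap B(p,t)$. Thus
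\begin{equation}
\label{u-lower}
u_L(p)\geq\tau|L| .
\end{equation}

\begin{lemma}
\label{lem:growth}
If $L\subset M$ are convex bodies of diameter at most $D$, then
$$
F(M)-F(L)\geq\tau\left(|M|^2-|L|^2\right).
$$
\end{lemma}
\begin{proof}
The bodies $M_i=(1-\frac in)L+\frac inM$, $i=0,\ldots,n$, form an increasing sequence, and $|M_i\setminus M_{i-1}|=O(1/n)$. By \eqref{first-variation} and \eqref{u-lower},
$$
F(M_i)-F(M_{i-1})\geq 2\tau|M_i|\cdot|M_i\setminus M_{i-1}|-O(n^{-2})\geq\tau\left(|M_i|^2-|M_{i-1}|^2\right)-O(n^{-2}).
$$
We sum over $i$ and let $n$ tend to infinity.
\end{proof}

The next lemma says that $F$ does not decrease to first order if parallel chords slide so that their midpoints get closer to each other. This is the principle behind continuous Steiner symmetrization (cf. Brascamp, Lieb, Luttinger \cite{BLL74}).

\begin{lemma}
\label{lem:slide}
Let $H=\{(x,y)\colon |x|\leq x_0,\ b(x)\leq y\leq a(x)\}$ be a convex body. If both $a+b$ and the bounded function $f$ are even and non-increasing on $[0,x_0]$, then
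$$
\int_{-x_0}^{x_0} f(x)\left[u_H(x,b(x))-u_H(x,a(x))\right]dx\geq0 .
$$
\end{lemma}
\begin{proof}
Let $m=\frac{a+b}2$ and $l=\frac{a-b}2$. For $|x-x'|<t$, we set $s=\sqrt{t^2-(x-x')^2}$ and
$$
J_{x,x'}=\mathbf 1_{[-l(x),l(x)]}*\mathbf 1_{[-l(x'),l(x')]}*\mathbf 1_{[-s,s]},
$$
and we set $J_{x,x'}=0$ otherwise. The function $J_{x,x'}=J_{x',x}$ is even, continuously differentiable, and non-increasing on $[0,\infty)$. Slicing $H$ into vertical chords shows that
$$
u_H(x,b(x))-u_H(x,a(x))=-\int J'_{x,x'}\big(m(x)-m(x')\big)\,dx'.
$$
As $J'_{x,x'}$ is odd, the integral in the lemma equals
$$
-\frac12\iint\big(f(x)-f(x')\big)\,J'_{x,x'}\big(m(x)-m(x')\big)\,dx\,dx'.
$$
Here the integrand is non-positive, because $(f(x)-f(x'))(m(x)-m(x'))\geq0$.
\end{proof}

\section{The regular $\kappa$-triangle and the three spikes}
\label{sec:triangle}

Let $r_0\in(0,\frac12)$ be defined by $\beta(r_0)=\frac\pi3$. According to \eqref{beta-def}, $R_0=1-r_0$ satisfies
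$$
3\kappa R_0^2+3(1-\kappa)R_0=2-\kappa .
$$
The left hand side is at least $2-\kappa$ if $R_0$ is replaced by $\frac23$. In addition, $3\kappa^2R_0^2\leq\kappa(2-\kappa)\leq1$. Therefore,
\begin{equation}
\label{r0-bounds}
r_0\geq\frac13\qquad\text{and}\qquad \sqrt3\,\kappa R_0\leq1 .
\end{equation}
The \emph{regular $\kappa$-triangle} is
$$
T_\kappa=\Gamma(r_0,0)\cap\Gamma\left(r_0,\tfrac{2\pi}3\right)\cap\Gamma\left(r_0,\tfrac{4\pi}3\right).
$$
It is the union of $B(o,r_0)$ and three spikes, whose apexes are the vertices of $T_\kappa$.

Let us check that $w(T_\kappa)=1$. The width in the direction of a vertex $q$ is $R_0+r_0=1$. The disc $B(q,1)$ lies in the $\kappa$-disc of the opposite side, and hence each chord from $q$ to that side has length at least one. Every direction is parallel to such a chord for one of the three vertices.

The following is the Euclidean $\kappa$-convex form of the statement on three spikes in \cite[Section~4]{BFS25}. We include a short proof.

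\begin{prop}
\label{prop:spikes}
Let $B(o,r)$ be a largest disc in $K\in\K_\kappa$, and let $r<\frac12$. There exist $p_1,p_2,p_3\in\partial K\cap\partial B(o,r)$ and $q_1,q_2,q_3\in K\cap\partial B(o,R)$ such that the rays from $o$ through $p_1,q_3,p_2,q_1,p_3,q_2$ follow each other in this cyclic order, and consecutive rays enclose angles at least $\beta(r)$.

In particular, the spikes with apexes $q_1,q_2,q_3$ are pairwise disjoint subsets of $K$. Moreover, $r\geq r_0$, and if $r=r_0$, then $K$ is congruent to $T_\kappa$.
\end{prop}
\begin{proof}
By maximality, $o$ lies in the convex hull of $\partial K\cap\partial B(o,r)$. No two points of this set are antipodal, since $2r<w(K)$. Thus $o$ is an interior point of a triangle with vertices $p_j=re_j\in\partial K$, where $e_j=e(\varphi_j)$, $j=1,2,3$. We have $K\subset\Gamma(r,\varphi_j)$, and in particular, $\langle p,e_j\rangle\leq r$ for all $p\in K$.

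As $w(K)\geq1$, there is a $\tilde q_j\in K$ with $\langle\tilde q_j,e_j\rangle\leq-R$. For $i\neq j$, it follows that
$$
\langle\tilde q_j,e_i+e_j\rangle\leq r-R<0 .
$$
Both $e_i$ and $e_j$ have positive inner product with $e_i+e_j$, and hence $\tilde q_j$ is not in the convex cone spanned by them. Therefore, $\tilde q_j$ lies in the cone spanned by the two vectors $e_i$ with $i\neq j$. Let $q_j\in K$ be the point of the segment $[o,\tilde q_j]$ of norm $R$. Since $q_j\in\Gamma(r,\varphi_i)$, its angle with $e_i$ is at least $\omega(R)=\beta$ for every $i$.

The spikes lie in $K$ by \eqref{spike-inside}, and are disjoint by \eqref{spike-def}. We have $6\beta\leq2\pi$, that is, $r\geq r_0$. If $r=r_0$, then all six angles are $\frac\pi3$. In this case, the union of $B(o,r)$ and the three spikes coincides with $\bigcap_j\Gamma(r,\varphi_j)$, and $K$ lies between these two copies of $T_\kappa$.
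\end{proof}

\section{The isominwidth theorem for interaction energies}
\label{sec:main}

\subsection{The geometric setup}

For $r\in[r_0,\frac12]$, we set
$$
\alpha=\alpha(r)=\frac\pi3-\beta(r),\qquad q_j=Re\left(\tfrac{(2j-1)\pi}3\right),\qquad m_j=-\frac rR\,q_j,\qquad j=1,2,3 .
$$
Let $C(r)$ be the union of $B(o,r)$ and the spikes with apexes $q_1,q_2,q_3$, and let
$$
A(r)=|C(r)|,\qquad A_0=A(r_0).
$$
Thus $C(r_0)=T_\kappa$ and $C(\frac12)=B(o,\frac12)$. By \eqref{Gamma-polar} and \eqref{spike-def}, $C(r)$ is the intersection of those $\Gamma(r,\varphi)$ for which $e(\varphi)$ encloses an angle at least $\beta$ with each $q_j$. Hence $C(r)$ is $\kappa$-convex.

We observe that
\begin{equation}
\label{diam-C}
\operatorname{diam}C(r)\leq D .
\end{equation}
Indeed, $Y=B(o,r)\cup\{q_1,q_2,q_3\}$ has diameter $D'=\max\{1,\sqrt3R\}$, where $D'\leq D$ and $\kappa D'\leq1$ by \eqref{r0-bounds}. According to \eqref{spike-inside}, any disc of radius $D'$ containing $Y$ contains $C(r)$. We apply this first to the discs centered in $Y$, and then to the discs centered in $C(r)$.

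We prove Theorem~\ref{thm:pairs} in the following stronger form.

\begin{theorem}
\label{thm:strong}
If $K\in\K_\kappa$ has inradius $r(K)$, and $r=\min\{r(K),\frac12\}$, then
$$
F_t(K)\geq\left(1+\frac{A(r)-A_0}{50}\right)F_t(T_\kappa)\qquad\text{for all }t>0 .
$$
\end{theorem}

The proof rests on three estimates. Proposition~\ref{prop:gain} bounds the gain of $C(r)$ over $T_\kappa$ from below, Proposition~\ref{prop:loss} bounds the loss caused by spacing the spikes unevenly, and Lemma~\ref{lem:area} compares the two.

\subsection{Evenly spaced spikes}

\begin{prop}
\label{prop:gain}
If $r\in[r_0,\frac12]$, then
$$
F(C(r))-F(T_\kappa)\geq\tau\left(A(r)^2-A_0^2\right).
$$
\end{prop}

As in \cite[Section~5]{BFS25}, we pass to an inscribed hexagon. Let $H(r)$ be bounded by the six $\kappa$-arcs that join $q_i$ to $m_j$ for $i\neq j$ and bulge away from $o$. Thus $H(r_0)=T_\kappa$. Each side has total curvature $2\xi$. It encloses an angle $\delta_-$ with $[o,q_i]$ at $q_i$, and an angle $\delta_+$ with $[o,m_j]$ at $m_j$. Solving the triangle $oq_im_j$, whose angle at $o$ is $\frac\pi3$, we find that
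\begin{equation}
\label{delta-pm}
\delta_\pm=\frac\pi3+\xi\pm\eta,\qquad\text{where}\quad \tan\eta=\sqrt3\,h\quad\text{and}\quad\sin\xi=\frac\kappa4\sqrt{1+3h^2}.
\end{equation}
Both $\xi$ and $\eta$ are non-increasing in $r$. For $r=r_0$, we have $\delta_+=\frac\pi2$, and $\sin2\xi=\frac{\sqrt3}2\kappa R_0\leq\frac12$ by \eqref{r0-bounds}. Therefore, for all $r\in[r_0,\frac12]$,
\begin{equation}
\label{angle-bounds}
\xi+\eta\leq\frac\pi6,\qquad \xi\leq\frac\pi{12},\qquad 2\xi<\delta_-\leq\delta_+\leq\frac\pi2 .
\end{equation}
The boundary of $H(r)$ is a locally convex closed curve of total curvature $2\pi$, so $H(r)$ is convex. In addition, $H(r)\subset C(r)$ because $C(r)$ is $\kappa$-convex.

Now we fix $r\in(r_0,\frac12)$, and rotate the coordinate system so that $q_1=(0,R)$ and $m_1=(0,-r)$. Let $a(x)$ and $b(x)$ describe the upper and the lower boundary of $H=H(r)$.

\begin{lemma}
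\label{lem:midpoints}
The function $a+b$ is even, and it is non-increasing for $x\geq0$.
\end{lemma}
\begin{proof}
Evenness follows from the symmetry of $H$. Along a $\kappa$-arc, the sine of the inclination to the horizontal changes at rate $\kappa$ as a function of $x$. For $0<x<\frac{\sqrt3}2R$, the graph of $b$ is a single side of $H$, and it rises with an inclination whose sine is $\cos\delta_++\kappa x$. The graph of $a$ consists of $\kappa$-arcs meeting in convex corners, so it descends with an inclination whose sine is at least $\cos\delta_-+\kappa x$. Since $\cos\delta_-\geq\cos\delta_+$, we have $a'+b'\leq0$ in this range.

There is no vertex with $x>\frac{\sqrt3}2R$. Hence if $H$ has points there, then both graphs lie on the same circle, and $a+b$ is constant.
\end{proof}

As $r$ increases at unit speed, each $q_i$ moves towards $o$ and each $m_j$ moves away from $o$ at unit speed. Let $v$ be the outer normal velocity of $\partial H(r)$. A side moves within a family of congruent circles or of lines, and hence $v''+\kappa^2v=0$ along the side with respect to arc length. Moreover, $v=-\sin\delta_-$ at $q_i$ and $v=\sin\delta_+$ at $m_j$. As $2\xi<\pi$, it follows that $v$ has exactly one zero on each side. This point divides the side into a \emph{losing arc} of length $s_-$ ending at $q_i$, and a \emph{gaining arc} of length $s_+$ ending at $m_j$.

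By \eqref{angle-bounds}, the two losing arcs at $q_1$ form the graph of $a$ over an interval $[-x_-,x_-]$, and the two gaining arcs at $m_1$ form the graph of $b$ over an interval $[-x_+,x_+]$. We define $f_-$ and $f_+$ on these intervals by
$$
|v|\,ds=f_\pm(x)\,dx,
$$
and extend them by zero. Thus $f_\pm$ is the vertical speed of the corresponding arcs, it is even, and $f_\pm(0)=1$. The next lemma expresses that the lost part can be slid vertically into the gained part.

\begin{lemma}
\label{lem:speeds}
The function $f_-$ is non-increasing for $x\geq0$, and $f_-\leq f_+$.
\end{lemma}
\begin{proof}
Let $S(s)=\frac{\sin\kappa s}\kappa$, where $S(s)=s$ if $\kappa=0$, and let $\sigma_\pm=\kappa s_\pm$. There is a $\Lambda>0$ such that $|v|=S(s')/\Lambda$ at distance $s'$ along the side from the zero of $v$. In particular,
\begin{equation}
\label{sigma-pm}
S(s_\pm)=\Lambda\sin\delta_\pm,\qquad\sin\sigma_\pm=\kappa\Lambda\sin\delta_\pm,\qquad\sigma_++\sigma_-=2\xi .
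\end{equation}
For $x\geq0$, let $s$ be the arc length measured from $m_1$ in the case of the sign $+$, and from $q_1$ in the case of the sign $-$. Then
$$
\frac{dx}{ds}=\sin(\delta_\pm-\kappa s),\qquad\cos(\delta_\pm-\kappa s)=\cos\delta_\pm+\kappa x,\qquad f_\pm=\frac{S(s_\pm-s)}{\Lambda\sin(\delta_\pm-\kappa s)} .
$$
Differentiating, we obtain for $0<x<x_\pm$ that
\begin{equation}
\label{f-derivative}
f_\pm'(x)=-\lambda_\pm\left(1-\frac{2\kappa x\cos\delta_\pm+\kappa^2x^2}{\sin^2\delta_\pm}\right)^{-3/2},\qquad\text{where }\ \lambda_\pm=\frac{\sin(\delta_\pm-\sigma_\pm)}{\Lambda\sin^3\delta_\pm}.
\end{equation}
Here $\lambda_\pm>0$, since $\sigma_\pm\leq2\xi<\delta_\pm$. This proves the first statement.

We claim that $\lambda_-\geq\lambda_+$. By \eqref{sigma-pm}, we have $\sin(\delta_\pm-\sigma_\pm)\sin(\delta_\pm+\sigma_\pm)=(1-\kappa^2\Lambda^2)\sin^2\delta_\pm$, and hence
$$
\lambda_\pm=\frac{1-\kappa^2\Lambda^2}{\Lambda\sin\delta_\pm\sin(\delta_\pm+\sigma_\pm)} .
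$$
We may write $\sigma_\pm=\xi\pm\zeta$ with $0\leq\zeta\leq\xi$. Using \eqref{delta-pm} and the product formulas,
$$
\sin\delta_+\sin(\delta_++\sigma_+)-\sin\delta_-\sin(\delta_-+\sigma_-)=\sin\left(\frac\pi3-3\xi\right)\sin(2\eta+\zeta)-\sin\xi\,\sin\zeta .
$$
The right hand side is non-negative, because \eqref{angle-bounds} gives $\frac\pi3-3\xi\geq\xi$ and $\zeta\leq2\eta+\zeta\leq\frac\pi3$. This verifies the claim.

Since $\delta_-\leq\delta_+\leq\frac\pi2$, the expression in parentheses in \eqref{f-derivative} is not larger for the sign $-$ than for the sign $+$. Therefore $f_-'\leq f_+'$, and in turn $f_-\leq f_+$, on $(0,\min\{x_-,x_+\})$. As $f_-$ is positive on $[0,x_-)$ and $f_+(x_+)=0$, we also have $x_-\leq x_+$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gain}]
For $r\in(r_0,\frac12)$, the threefold symmetry of $H=H(r)$ and \eqref{first-variation} give
\begin{align*}
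\frac d{dr}|H(r)|&=3\int(f_+-f_-)\,dx,\\
\frac d{dr}F(H(r))&=2\int_{\partial H}u_H\,v\,ds=6\int\left[f_+(x)\,u_H(x,b(x))-f_-(x)\,u_H(x,a(x))\right]dx .
\end{align*}
According to Lemmas~\ref{lem:midpoints} and \ref{lem:speeds}, we may apply Lemma~\ref{lem:slide} with $f=f_-$. Together with $f_+\geq f_-$, \eqref{u-lower} and \eqref{diam-C}, this yields
$$
\frac d{dr}F(H(r))\geq6\int(f_+-f_-)(x)\,u_H(x,b(x))\,dx\geq6\tau|H|\int(f_+-f_-)\,dx=\tau\,\frac d{dr}|H(r)|^2 .
$$
Hence $F(H(r))-F(T_\kappa)\geq\tau(|H(r)|^2-A_0^2)$ for $r\in[r_0,\frac12]$. It remains to apply Lemma~\ref{lem:growth} to $H(r)\subset C(r)$.
\end{proof}

\subsection{Unevenly spaced spikes}

For $r\in[r_0,\frac12)$, we set
$$
Q(r)=\alpha^2h^2\left(8+\frac3{\sin^2\beta}\right).
$$

\begin{prop}
\label{prop:loss}
Let $r\in[r_0,\frac12)$, and let $\widetilde C$ be the union of $B(o,r)$ and three spikes whose apexes divide $\partial B(o,R)$ into arcs of angles $\theta_1,\theta_2,\theta_3\geq2\beta$. Then
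$$
F(\widetilde C)\geq F(C(r))-\frac89\,\tau\,Q(r).
$$
\end{prop}
\begin{proof}
Let $P(\theta)$ be the measure of the set of pairs $(p,q)\in\Sigma(r,0)\times\Sigma(r,\theta)$ with $\|p-q\|\leq t$. Rotating a spike changes neither its interaction with itself, nor its interaction with the disc. Thus
\begin{equation}
\label{F-by-P}
F(\widetilde C)-F(C(r))=2\sum_{j=1}^3\left(P(\theta_j)-P\left(\tfrac{2\pi}3\right)\right).
\end{equation}
For $\rho,\rho'\in(r,R)$, let $\psi=\beta-\omega(\rho)$ and $\psi'=\beta-\omega(\rho')$, and let $\chi$ be the indicator function of $\{s\in\R\colon\rho^2+\rho'^2-2\rho\rho'\cos s\leq t^2\}$. By \eqref{spike-def},
$$
P(\theta)=\int_r^R\int_r^R\rho\rho'\,g_{\rho,\rho'}(\theta)\,d\rho\,d\rho',\qquad\text{where }\ g_{\rho,\rho'}=\chi*\mathbf 1_{[-\psi,\psi]}*\mathbf 1_{[-\psi',\psi']}.
$$
The function $\chi$ is even, $2\pi$-periodic, and non-increasing on $[0,\pi]$. Convolution with $\mathbf 1_{[-\psi,\psi]}$ preserves these properties, since $\cos(\theta+\psi)\leq\cos(\theta-\psi)$ for $\theta\in[0,\pi]$. Hence $P$ has them too. Moreover, $P'$ is Lipschitz, and almost everywhere,
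$$
g_{\rho,\rho'}''(\theta)=\chi(\theta+\psi+\psi')+\chi(\theta-\psi-\psi')-\chi(\theta+|\psi-\psi'|)-\chi(\theta-|\psi-\psi'|).
$$

\noindent{\bf Step 1.} For almost all $\theta\in[2\beta,\pi]$, we have
\begin{equation}
\label{P-second}
P''(\theta)\geq-\frac{\tau D^2h^2}{4\sin^2(\bar\theta/2)},\qquad\text{where }\ \bar\theta=\min\left\{\theta,\tfrac{2\pi}3\right\}.
\end{equation}

Since $0\leq\theta-\psi-\psi'\leq\theta-|\psi-\psi'|\leq\pi$, the second term of $g''_{\rho,\rho'}(\theta)$ compensates the fourth one. Thus $g''_{\rho,\rho'}(\theta)\geq-\chi(s)$ for $s=\theta+|\psi-\psi'|$. Here $\bar\theta\leq s\leq\frac{4\pi}3\leq2\pi-\bar\theta$. Hence if $\chi(s)=1$, then
$$
t^2\geq2\rho\rho'(1-\cos s)\geq4\rho\rho'\sin^2(\bar\theta/2).
$$
It follows that $\rho\rho'\chi(s)\leq t^2/(4\sin^2(\bar\theta/2))$, and integration gives \eqref{P-second} if $t\leq D$. If $t>D$, then $\tau=1$, and it suffices to note that $P''(\theta)\geq-\left(\int_r^R\rho\,d\rho\right)^2=-h^2/4$.

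\medskip
\noindent{\bf Step 2.} Taylor expansion at $\frac{2\pi}3$.

Let $\widetilde P(\theta)=P(\min\{\theta,\pi\})$ for $\theta\in[0,2\pi]$. Then $\widetilde P\leq P$, and $\widetilde P'$ is Lipschitz since $P'(\pi)=0$. By Step~1, almost everywhere,
$$
\widetilde P''\geq-\frac{\tau D^2h^2}{4\sin^2\beta}\ \text{ on }\left[2\beta,\tfrac{2\pi}3\right],\qquad\widetilde P''\geq-\frac{\tau D^2h^2}3\ \text{ on }\left[\tfrac{2\pi}3,2\pi\right].
$$
The numbers $\theta_j-\frac{2\pi}3$ add up to zero, and each of them is at least $-2\alpha$. At most two are negative, so the squares of the negative ones add up to at most $8\alpha^2$, and the squares of the positive ones to at most $16\alpha^2$. When we expand $\widetilde P(\theta_j)$ around $\frac{2\pi}3$ and sum over $j$, the linear terms cancel. We conclude from \eqref{F-by-P} and $D^2=\frac43$ that
$$
F(\widetilde C)-F(C(r))\geq-\tau D^2h^2\left(\frac{8\alpha^2}{4\sin^2\beta}+\frac{16\alpha^2}3\right)=-\frac89\,\tau\,Q(r). \qedhere
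$$
\end{proof}

\subsection{The gain exceeds the loss}

\begin{lemma}
\label{lem:area}
The function $A$ is strictly increasing on $[r_0,\frac12]$. If $r\in[r_0,\frac12)$, then
\begin{equation}
\label{area-estimates}
r-r_0\leq\alpha,\qquad A(r)-A_0\geq\alpha h^2,\qquad A(r)^2-A_0^2\geq\frac{13}{14}\,Q(r).
\end{equation}
\end{lemma}
\begin{proof}
We may assume that $r\in(r_0,\frac12)$.

\medskip
\noindent{\bf Step 1.} We have
\begin{equation}
\label{A-prime}
A'(r)\geq2\alpha+3c\,h\sin\beta .
\end{equation}

The part of $\partial C(r)$ on $\partial B(o,r)$ has length $6\alpha r\geq2\alpha$, and normal velocity $1$. The rest of $\partial C(r)$ consists of six $\kappa$-arcs of a common length $\ell$, where $\ell\geq R\sin\beta$ and $\kappa\ell<\pi$. Along such an arc, the normal velocity $v$ satisfies $v''+\kappa^2v=0$, and $v(0)=1$ at the point of tangency. At the apex $q$, the outer unit normal $n$ of the arc satisfies $\langle q,n\rangle=r+\frac\kappa2(R^2-r^2)=r+\frac{\kappa h}2$ by the law of cosines. Hence $v(\ell)=-\langle q,n\rangle/R$ and $v(0)+v(\ell)=ch/R$. It follows that
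$$
\int_0^\ell v\,ds=\big(v(0)+v(\ell)\big)\frac{\tan(\kappa\ell/2)}\kappa\geq\frac{ch}R\cdot\frac\ell2\geq\frac{c\,h\sin\beta}2,
$$
where the fraction with the tangent means $\ell/2$ if $\kappa=0$. This proves \eqref{A-prime}, and in turn the monotonicity of $A$.

\medskip
\noindent{\bf Step 2.} For $\nu=h/\sin\beta$, we have $r-r_0\leq\alpha$ and
\begin{equation}
\label{A-lower}
A(r)-A_0\geq\frac{13}{14}\left(\alpha^2\nu+3c\,\alpha h^2\right).
\end{equation}

Logarithmic differentiation of \eqref{beta-def} gives
$$
\frac{dr}{d\alpha}=\frac12\,\frac{dh}{d\beta}=\mu\nu,\qquad\text{where }\ \mu=\frac{2+\kappa h}{2+2\kappa h}.
$$
It also follows from \eqref{beta-def} that $h\leq c\tan^2\frac\beta2\leq\frac c3$. Hence $\kappa h\leq\frac16$, and $\frac{13}{14}\leq\mu\leq1$. Let $\gamma=3\beta/\pi\in(0,1)$. The convexity of the tangent implies that $\tan\frac\beta2\leq\gamma/\sqrt3$, and therefore
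\begin{equation}
\label{nu-upper}
\nu\leq\frac{c\tan^2\frac\beta2}{\sin\beta}=\frac c2\tan\frac\beta2\left(1+\tan^2\frac\beta2\right)\leq\frac{2c\gamma}{3\sqrt3}<1 .
\end{equation}
In particular, $r-r_0\leq\alpha$. By \eqref{A-prime},
$$
\frac{dA}{d\alpha}\geq\frac{13}{14}\left(2\alpha\nu+3c\,h^2\right).
$$
Here $h$ is a decreasing function of $\alpha$. So is $\nu$, because $\frac d{d\beta}\log\nu=(2\mu-\cos\beta)/\sin\beta>0$. Integration yields \eqref{A-lower}, and since $c\geq\frac12$, also $A(r)-A_0\geq\alpha h^2$.

\medskip
\noindent{\bf Step 3.} The last estimate in \eqref{area-estimates}.

Let $X=1/(c\gamma)\geq1$. We have $1/\nu\geq\frac{3\sqrt3}2X$ by \eqref{nu-upper}, and $\gamma(1-\gamma)\leq\frac14$ implies that
$$
\frac{3c}\alpha=\frac9{\pi X\gamma(1-\gamma)}\geq\frac{36}{\pi X}.
$$
Now $A_0\geq1/\sqrt3$ by P\'al's theorem, and $72/(\sqrt3\pi)>13$. Thus \eqref{A-lower} gives
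$$
A(r)^2-A_0^2\geq\frac2{\sqrt3}\cdot\frac{13}{14}\,\alpha^2\nu^2\left(\frac1\nu+\frac{3c}\alpha\sin^2\beta\right)\geq\frac{13}{14}\,\alpha^2\nu^2\left(3X+\frac{13\sin^2\beta}X\right).
$$
The inequality $3X+13y/X\geq3+8y$ is linear in $y$. It holds for $y=0$ since $X\geq1$, and for $y=\frac34$ by the AM--GM inequality, since $2\sqrt{3\cdot39/4}>9$. Hence it holds for $y=\sin^2\beta\in[0,\frac34]$. Finally, $\alpha^2\nu^2(3+8\sin^2\beta)=Q(r)$.
\end{proof}

\subsection{Proof of the isominwidth theorem}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
We may assume that a largest disc in $K$ is centered at $o$. First we claim that
\begin{equation}
\label{main-additive}
F(K)-F(T_\kappa)\geq\frac5{117}\,\tau\left(A(r)^2-A_0^2\right).
\end{equation}
If $r=\frac12$, then $C(r)\subset K$, and \eqref{main-additive} follows from Proposition~\ref{prop:gain}. If $r<\frac12$, then Proposition~\ref{prop:spikes} shows that $r\geq r_0$, and that $K$ contains a set $\widetilde C$ as in Proposition~\ref{prop:loss}. Combining Propositions~\ref{prop:gain} and \ref{prop:loss} with Lemma~\ref{lem:area}, we obtain
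$$
F(K)-F(T_\kappa)\geq\tau\left(A(r)^2-A_0^2\right)-\frac89\,\tau\,Q(r)\geq\left(1-\frac89\cdot\frac{14}{13}\right)\tau\left(A(r)^2-A_0^2\right),
$$
which is \eqref{main-additive}.

On the other hand, $A_0\leq\pi R_0^2<\frac{4\pi}3$ yields that
$$
F(T_\kappa)\leq A_0\min\{\pi t^2,A_0\}\leq\frac{4\pi}3\,\tau A_0 .
$$
Since $A(r)^2-A_0^2\geq2A_0(A(r)-A_0)$ and $\frac5{117}\cdot\frac3{2\pi}>\frac1{50}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pairs} and Corollary~\ref{cor:energy}]
Let $k$ be admissible. For $\lambda>0$, the set $\{k>\lambda\}$ is an interval with endpoints $0$ and $t(\lambda)\in[0,\infty]$. Hence
$$
E_k(K)=\int_0^\infty F_{t(\lambda)}(K)\,d\lambda,
$$
where $F_0(K)=0$, and $F_\infty(K)=|K|^2$ is the value of $F_t(K)$ for all large $t$. With $r$ as in Theorem~\ref{thm:strong}, we deduce that
\begin{equation}
\label{energy-strong}
E_k(K)\geq\left(1+\frac{A(r)-A_0}{50}\right)E_k(T_\kappa).
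\end{equation}
Here $A(r)\geq A_0$ by Proposition~\ref{prop:spikes} and Lemma~\ref{lem:area}. If $E_k(K)=E_k(T_\kappa)$, then $r=r_0$, and Proposition~\ref{prop:spikes} shows that $K$ is congruent to $T_\kappa$. Theorem~\ref{thm:pairs} is the case $k=\mathbf 1_{(0,t]}$. For the Riesz energies, the restriction to width one is removed by scaling.
\end{proof}

\section{The stability of the isominwidth inequality for interaction energies}
\label{sec:stab}

The estimate \eqref{energy-strong} controls the inradius, so it remains to show that the inradius controls the shape.

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Let $r=\min\{r(K),\frac12\}$. By \eqref{energy-strong}, we have $A(r)-A_0\leq50\varepsilon$.

\medskip
\noindent{\bf Step 1.} We have $r<\frac12$ and
\begin{equation}
\label{alpha-small}
0\leq r-r_0\leq\alpha(r)\leq5\cdot10^4\,\varepsilon\leq\frac1{20}.
\end{equation}

For any radius in $[r_0,\frac12]$ with $\alpha\leq\frac\pi6$, we deduce from \eqref{beta-def} and $\kappa h\leq\frac16$ that $h\geq\frac6{13}\tan^2\frac\pi{12}>\frac1{31}$. Hence $A-A_0\geq\alpha/1000$ for such a radius by \eqref{area-estimates}. As $A$ is increasing and $50\varepsilon<\frac\pi{6000}$, our radius $r$ satisfies $\alpha(r)<\frac\pi6$, and \eqref{alpha-small} follows.

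\medskip
\noindent{\bf Step 2.} The position of the spikes.

We move $K$ so that its largest disc is $B(o,r)$, and the points provided by Proposition~\ref{prop:spikes} satisfy $p_1=re(0)$. The three angles between consecutive points $p_j$ lie in $[\frac{2\pi}3-2\alpha,\frac{2\pi}3+4\alpha]$. Thus the directions of the points $p_j$ differ from $0,\frac{2\pi}3,\frac{4\pi}3$ by at most $4\alpha$. The direction of each apex $q_j$ is within $3\alpha$ of the bisector of the angle containing it, and hence within $7\alpha$ of the direction of a vertex of $T_\kappa$.

\medskip
\noindent{\bf Step 3.} The radial functions of $K$ and $T_\kappa$.

Let $G(r,\psi)$ be the positive value of $\rho$ for which equality holds in \eqref{Gamma-polar}, namely,
$$
G(r,\psi)=\frac{2r-\kappa r^2}{(1-\kappa r)\cos\psi+\sqrt{(1-\kappa r)^2\cos^2\psi+\kappa(2r-\kappa r^2)}}.
$$
For $r\in[\frac13,\frac12]$ and $\psi\in[0,\frac{5\pi}{12}]$, this function is Lipschitz in $(r,\psi)$, with a constant that does not depend on $\kappa\in[0,1]$.

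Given a direction $\varphi$, let $\psi\in[0,\frac\pi3]$ be its distance from $\frac{2\pi}3\mathbb Z$. The radial function of $T_\kappa$ at $\varphi$ is $G(r_0,\psi)$. Let $\psi_1$ be the angle between $e(\varphi)$ and the nearest $p_j$. Let $\psi_2=\max\{0,\beta-\vartheta\}$, where $\vartheta$ is the angle between $e(\varphi)$ and the nearest $q_j$. The body $K$ lies in its supporting $\kappa$-discs at the points $p_j$, and it contains $B(o,r)$ and the three spikes. Therefore, its radial function $\rho_K$ satisfies
$$
G(r,\psi_2)\leq\rho_K(\varphi)\leq G(r,\psi_1).
$$
According to Step~2, we have $|\psi_1-\psi|\leq4\alpha$ and $|\psi_2-\psi|\leq8\alpha$. In addition, $\psi_1\leq\frac\pi3+2\alpha<\frac{5\pi}{12}$ and $\psi_2\leq\frac\pi3$. We conclude from \eqref{alpha-small} that
$$
|\rho_K(\varphi)-G(r_0,\psi)|\leq c_0\,\varepsilon
$$
for an absolute constant $c_0$. The Hausdorff distance of $K$ and $T_\kappa$ is at most the largest difference of their radial functions.
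\end{proof}

\noindent{\bf Remark.} The order of the error term is optimal for every $\kappa$ and every admissible $k$. For small $\varepsilon>0$, consider
$$
K_\varepsilon=\bigcap_{j=0}^2\Gamma\left(r_0+\varepsilon,\tfrac{2\pi j}3\right).
$$
We have $T_\kappa\subset K_\varepsilon\subset(1+c_1\varepsilon)T_\kappa$ for an absolute constant $c_1$, and in particular, $K_\varepsilon\in\K_\kappa$. Since $k$ is non-increasing, $E_k(K_\varepsilon)\leq(1+c_1\varepsilon)^4E_k(T_\kappa)$. On the other hand, the inradius of $K_\varepsilon$ exceeds that of $T_\kappa$ by $\varepsilon$, and hence its Hausdorff distance from any congruent copy of $T_\kappa$ is at least $\varepsilon$.

\begin{thebibliography}{99}

\bibitem{BLNP07}
K. Bezdek, Z. L\'angi, M. Nasz\'odi, P. Papez:
Ball-polyhedra.
Discrete Comput. Geom. 38 (2007), 201--230.

\bibitem{Bla15}
W. Blaschke:
Konvexe Bereiche gegebener konstanter Breite und kleinsten Inhalts.
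Math. Ann. 76 (1915), 504--513.

\bibitem{Bog23}
B. Bogosel:
On the Blaschke--Lebesgue theorem for the Cheeger constant via areas and perimeters of inner parallel sets.
arXiv:2303.15559.

\bibitem{Bog26}
B. Bogosel:
Shape optimization under minimal width and constant width constraints.
arXiv:2610.36382.

\bibitem{BFS25}
K. J. B\"or\"oczky, A. Freyer, \'A. Sagmeister:
P\'al's isominwidth problem in the hyperbolic space.
arXiv preprint, February 2025.

\bibitem{BLL74}
H. J. Brascamp, E. H. Lieb, J. M. Luttinger:
A general rearrangement inequality for multiple integrals.
J. Funct. Anal. 17 (1974), 227--237.

\bibitem{Egg52}
H. G. Eggleston:
A proof of Blaschke's theorem on the Reuleaux triangle.
Quart. J. Math. Oxford 3 (1952), 296--297.

\bibitem{FRS26}
F. Fodor, N. Robock, \'A. Sagmeister:
P\'al's isominwidth inequality for ball convex bodies in planes of constant curvature.
arXiv:2602.19300.

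\bibitem{FoS26}
F. Fodor, \'A. Sagmeister:
Optimal stability of P\'al's isominwidth inequality for ball convex bodies in planes of constant curvature.
arXiv:2606.02882.

\bibitem{HeL20}
A. Henrot, I. Lucardesi:
A Blaschke--Lebesgue theorem for the Cheeger constant.
arXiv:2011.07244.

\bibitem{Leb14}
H. Lebesgue:
Sur le probl\`eme des isop\'erim\`etres et sur les domaines de largeur constante.
Bull. Soc. Math. France, C. R. (1914), 72--76.

\bibitem{LuZ24}
I. Lucardesi, D. Zucco:
Three quantitative versions of the P\'al inequality.
arXiv:2405.18294.

\bibitem{Pal21}
J. P\'al:
Ein Minimumproblem f\"ur Ovale.
Math. Ann. 83 (1921), 311--319.

\bibitem{Rie30}
F. Riesz:
Sur une in\'egalit\'e int\'egrale.
J. London Math. Soc. 5 (1930), 162--168.

\end{thebibliography}

\end{document}
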